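\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Ehrhard's inequality in the full parameter range]{From Cauchy to Lebesgue: The Sharp Ehrhard-Type Inequality in the Full Parameter Range}
\author{Claude}
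\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang, Tang and Wang proved an Ehrhard-type inequality for convex sets under the densities proportional to $(1+|x|^2/\nu)^{-(n+\nu)/2}$ with $\nu>0$. We settle all remaining values of $\nu$, in every dimension. For $\nu<0$ the support is a ball, and half-spaces cannot be extremal when $n\ge2$. We prove that a sharp inequality holds exactly when $\nu>0$ or $\nu\le-n$. For $\nu<-n$ it is governed by a Beta quantile, and its only nontrivial equality cases are balls touching the boundary of the support at a common point. It joins the Brunn--Minkowski inequality to Ehrhard's Gaussian inequality and gives optimal lower-deviation bounds.

The proof uses no symmetry. It also applies to powers of hyperbolic polynomials, and it is sharp for powers of the determinant on positive matrices of trace one.
\end{abstract}
\maketitle

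\section{Introduction}

The Cauchy, Gaussian and uniform distributions belong to a single family. For $\nu\ne0$, put
\begin{equation}\label{family}
\dd\mu_{n,\nu}(x)=c_{n,\nu}\Bigl(1+\frac{|x|^2}{\nu}\Bigr)^{-(n+\nu)/2}\dd x
\qquad\text{on }\Bigl\{x\in\R^n:1+\frac{|x|^2}{\nu}>0\Bigr\}.
\end{equation}
This can be normalized to a probability measure exactly when $\nu>0$ or $\nu<\min\{0,2-n\}$. Positive $\nu$ gives the Cauchy-type (Student) measures. For $\nu<0$ we write
\[
\varrho=\sqrt{-\nu},\qquad \beta=-\frac{n+\nu}{2}.
\]
The density is then a multiple of $(\varrho^2-|x|^2)^\beta$ on the ball of radius $\varrho$. These are the Barenblatt, or $s$-Gaussian, measures. The value $\nu=-n$ gives the uniform distribution, and both limits $\nu\to\pm\infty$ give the standard Gaussian measure $\gamma_n$.

Ehrhard \cite{Ehrhard} proved that $\Phi^{-1}\circ\gamma_n$ is concave under Minkowski combinations of convex sets, where $\Phi$ is the normal distribution function. Lata\l a \cite{Latala} and Borell \cite{Borell03} removed the convexity assumption. Paouris and Valettas \cite{PV} used the inequality to bound lower deviations of convex functions in terms of the variance.

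Huang, Tang and Wang \cite{HTW} proved the analogous inequality for $\mu_{n,\nu}$, $\nu>0$, with $\Phi$ replaced by the distribution function $T_\nu$ of a coordinate. This answered a conjecture of Byczkowski, Ma\l ecki and \.Zak \cite{BMZ22}. The latter authors then treated further radial measures \cite{BMZ26}. They also showed that, for $n\ge2$, the inequality with the coordinate distribution function fails for every continuous radial density of bounded support. For the compactly supported members of \eqref{family}, Lin and Xing \cite{LX} obtained Ehrhard-type inequalities on the line. Their symmetrization does not preserve convexity in higher dimensions; see the account in \cite{HTW}. To our knowledge, the best inequality available for $n\ge2$ and $\nu<-n$ has been Borell's concavity of $\mu_{n,\nu}^{1/(n+\beta)}$ \cite{Borell75}. In the Gaussian limit it gives only log-concavity.

The obstruction disappears when half-spaces are replaced by internally tangent balls. For a unit vector $e$, let
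\[
H^e_t=\begin{cases}
\{x:\ip xe\le t\},&\nu>0,\ t\in\R,\\
\text{the closed ball with diameter }[-\varrho e,\,te],&\nu<0,\ -\varrho<t\le\varrho.
\end{cases}
\]
In both cases
\begin{equation}\label{linear}
(1-\lambda)H^e_s+\lambda H^e_t=H^e_{(1-\lambda)s+\lambda t}.
\end{equation}
Set $F_{n,\nu}(t)=\mu_{n,\nu}(H^e_t)$, so that $F_{n,\nu}=T_\nu$ for $\nu>0$. Let $I_{a,b}$ be the Beta distribution function, with density proportional to $r^{a-1}(1-r)^{b-1}$ on $(0,1)$. We shall see that
\begin{equation}\label{Fbeta}
F_{n,\nu}(t)=I_{n+\beta,\,\beta+1}\Bigl(\frac{t+\varrho}{2\varrho}\Bigr),\qquad \nu<0.
\end{equation}

We begin with the probabilistic consequence. It carries the two lower-deviation bounds of \cite{HTW} over to the new range.

\begin{theorem}[Optimal lower deviations]\label{prob}
Let $\nu\le-n$, $X\sim\mu_{n,\nu}$ and $Z\sim F_{n,\nu}$. Let $Y=f(X)$, where $f$ is finite and convex on $\{|x|<\varrho\}$.
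\begin{enumerate}
\item If $0<\Var Y<\infty$ and $|s|<\varrho$, then
\[
\PP\Bigl(Y\le\E Y-\frac{\E(Z-s)_+}{\sqrt{\Var((Z-s)_+)}}\sqrt{\Var Y}\Bigr)\le F_{n,\nu}(s).
\]
\item Let $m$ and $z_0$ be the medians of $Y$ and $Z$. If $q>0$, $0<\|Y-m\|_q<\infty$ and $-\varrho<s<z_0$, then
\[
\PP\Bigl(Y\le m-\frac{(z_0-s)\|Y-m\|_q}{\|\max(Z,s)-z_0\|_q}\Bigr)\le F_{n,\nu}(s).
\]
\end{enumerate}
In each case equality holds if and only if $Y$ has the law of $y+c(Z-s)_+$ for some $y\in\R$ and $c>0$. All these laws occur.
\end{theorem}

The geometric statement behind these bounds is our main result. A convex body is a compact convex set with nonempty interior.

\begin{theorem}[Ehrhard inequality in the full range]\label{main}
Let $n\ge1$.
\begin{enumerate}
\item If $\nu>0$ or $\nu\le-n$, then for all convex $A,B\subset\R^n$ of positive measure and all $0<\lambda<1$,
\begin{equation}\label{ehrhard}
F_{n,\nu}^{-1}\bigl(\mu_{n,\nu}((1-\lambda)A+\lambda B)\bigr)\ge
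(1-\lambda)F_{n,\nu}^{-1}(\mu_{n,\nu}(A))+\lambda F_{n,\nu}^{-1}(\mu_{n,\nu}(B)).
\end{equation}
\item Let $\nu<-n$, and let $A,B$ be convex bodies in $\{|x|\le\varrho\}$. Equality holds if and only if $A=B$, or $A=H^e_s$ and $B=H^e_t$ for some $e,s,t$.
\item For every other $\nu$ for which $\mu_{n,\nu}$ is defined, \eqref{ehrhard} fails with any strictly increasing function in place of $F_{n,\nu}^{-1}$.
\end{enumerate}
\end{theorem}

The case $\nu>0$ is \cite[Theorem 1.3]{HTW}, and $\nu=-n$ is the Brunn--Minkowski inequality. We quote these two cases and prove the others.

The function $F_{n,\nu}^{-1}$ is optimal. Indeed, suppose that an increasing $\Psi$ can replace it in \eqref{ehrhard}. Then $\Psi\circ F_{n,\nu}$ is concave by \eqref{linear}, so the inequality for $\Psi$ is a consequence of \eqref{ehrhard}. This applies in particular to Borell's power function. As in \cite{HTW,BMZ26}, the sets are convex. We do not know whether \eqref{ehrhard} holds for all Borel sets when $\nu<-n$.

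Rotational invariance plays no role in our proof. Let $\Omega\subset\R^n$ be bounded, open and convex. Let $\rho$ be a probability density that is positive and $C^1$ in $\Omega$ and zero elsewhere. For $k>0$, define
\[
\hat\rho(x,\tau)=\tau^k\rho(x/\tau)\quad\text{on }\hat\Omega=\{(\tau x,\tau):x\in\Omega,\ \tau>0\},
\]
and $\hat\rho=0$ off $\hat\Omega$.

\begin{theorem}[Ehrhard inequality without symmetry]\label{general}
Let $\dd\mu=\rho\dd x$ and $k,\beta>0$. Assume that
\begin{itemize}
\item[(H1)] for every $z\in\Omega$, the directional derivative $\pi_z=\partial_{(z,1)}\log\hat\rho$ is convex on $\hat\Omega$;
\item[(H2)] $\rho(x)\le C\dist(x,\partial\Omega)^\beta$ for some constant $C$.
\end{itemize}
Put $F=I_{n+k-\beta,\,\beta+1}$. Then for convex $A,B$ of positive measure and $0<\lambda<1$,
\[
F^{-1}\bigl(\mu((1-\lambda)A+\lambda B)\bigr)\ge(1-\lambda)F^{-1}(\mu(A))+\lambda F^{-1}(\mu(B)).
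\]
\end{theorem}

In convex optimization, (H1) is called negative curvature of the barrier $-\log\hat\rho$ \cite{NT}. G\"uler \cite{Guler} proved that if $P$ is a hyperbolic polynomial and $z$ lies in its hyperbolicity cone, then $\partial_z\log P$ is convex on that cone. Thus Theorem~\ref{general} covers $P^\beta$ on a bounded base of the cone, with $k=\beta\deg P$.

For example, it covers $\det^\beta$ on the positive definite $\ell\times\ell$ matrices of trace one, and there it is again sharp. For a unit vector $v$ and a singular $S$ we have $\det((1-r)vv^*+rS)=r^{\ell-1}(1-r)\,v^*\operatorname{adj}(S)v$. In polar coordinates centered at $vv^*$, this shows that $(1-r)vv^*+r\overline\Omega$ has measure $F(r)$.

Our strategy is to strengthen a weak form of the inequality continuously until it becomes tight to second order. We then maximize a smoothed second derivative over convex bodies in $\R^{n+1}$. The first variation gives a martingale coupling along the faces of a maximizer, as in the sweeping condition of Rochet and Chon\'e \cite{RC}. For the second variation we erode the maximizer by small copies of $\Omega$. By (H1), the mass removed behind a boundary point is concave along faces, so the coupling controls the curvature terms without any smoothness of the maximizer. What remains is a one-dimensional differential inequality, which the comparison functions violate.

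Section~\ref{sec:joint} contains the chord estimates and the joint concavity of the removed mass. Section~\ref{sec:var} proves Theorem~\ref{general} and parts (1) and (3) of Theorem~\ref{main}. Section~\ref{sec:eq} treats equality, Section~\ref{sec:prob} proves Theorem~\ref{prob}, and Section~\ref{sec:gauss} takes the Gaussian limit.

\section{Chord estimates and joint concavity}\label{sec:joint}

In this section and the next, $\mu$ satisfies (H1) and (H2). These hypotheses are invariant under translations. By (H2), $\rho$ is continuous on $\R^n$. By continuity in $z$, the function $\pi_z$ is convex for all $z\in\overline\Omega$. It is also homogeneous of degree $-1$, hence nonnegative. Explicitly,
\begin{equation}\label{pi}
\pi_z(x,1)=k+\ip{z-x}{\nabla\log\rho(x)}\ge0.
\end{equation}

For a positive $C^1$ function $\psi$ on an interval with right endpoint $1$, put $\psi^\sharp(s)=-(1-s)\psi'(s)/\psi(s)$. The logarithmic derivative of $\psi(s)/(1-s)^M$ is $(M-\psi^\sharp(s))/(1-s)$. Hence, for $M>-1$,
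\begin{equation}\label{tail}
\psi^\sharp\le M\text{ on }[s,1)\quad\Longrightarrow\quad\int_s^1\psi\ge\frac{(1-s)\psi(s)}{M+1}.
\end{equation}
The same holds with both inequalities reversed.

\begin{lemma}[Chords]\label{chord}
Let $x\in\Omega$, $z\in\partial\Omega$ and $\phi(s)=\rho(x+s(z-x))$. Then $\phi^\sharp$ is concave on $[0,1)$, $\phi^\sharp\le k$, and $\phi^\sharp(1-)\ge\beta$. Consequently $k\ge\beta$ and $\mu$ is log-concave.
\end{lemma}

\begin{proof}
By \eqref{pi}, $\phi^\sharp(s)=k-\pi_z(x+s(z-x),1)$. This gives the first two claims. If $\phi^\sharp(1-)<\beta'<\beta$, then $\phi(s)\ge c(1-s)^{\beta'}$ near $1$, contrary to (H2). Finally,
\[
-(\log\phi)'(s)=\frac{\phi^\sharp(s)-\phi^\sharp(1-)}{1-s}+\frac{\phi^\sharp(1-)}{1-s}
\]
is nondecreasing. So $\rho$ is log-concave, and so is $\mu$ by the Pr\'ekopa--Leindler inequality.
\end{proof}

\begin{lemma}[Sets of nearly full measure]\label{large}
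Let $1<b<\beta+1$. There is $\theta_0\in(0,1)$ such that $K\mapsto(1-\mu(K))^{1/b}$ is convex under Minkowski combinations of convex bodies $K\subset\overline\Omega$ with $\mu(K)>1-\theta_0$.
\end{lemma}

\begin{proof}
Assume $0\in\Omega$. For $z\in\partial\Omega$, let $\phi(s)=\rho(sz)$, $\psi(s)=s^{n-1}\phi(s)$ and $U_z(s)=\int_s^1\psi$. The numbers $\phi^\sharp(0)$ are bounded uniformly in $z$, and $\psi^\sharp=\phi^\sharp-(n-1)(1-s)/s$. By Lemma~\ref{chord}, for $1/2\le s\le s'<1$,
\[
\psi^\sharp(s)\ge\beta-C(1-s),\qquad \psi^\sharp(s')\le\psi^\sharp(s)+C(1-s),
\]
with $C$ independent of $z$. Thus \eqref{tail} provides $s_0<1$, independent of $z$, such that
\[
\frac{U_zU_z''}{(U_z')^2}(s)=\frac{\psi^\sharp(s)U_z(s)}{(1-s)\psi(s)}
\ge\frac{\psi^\sharp(s)}{\psi^\sharp(s)+1+C(1-s)}\ge1-\frac1b,\qquad s_0\le s<1.
\]
Hence $U_z^{1/b}$ is convex and decreasing on $[s_0,1]$.

Let $\theta_0>0$ be the least measure of a closed half-space meeting $s_0\overline\Omega$. By separation, $\mu(K)>1-\theta_0$ implies $s_0\overline\Omega\subset K$. Then $s_K(z)=\max\{s:sz\in K\}$ lies in $[s_0,1]$, and
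\[
1-\mu(K)=\int_{\partial\Omega}U_z(s_K(z))\ip z{N(z)}\dd\cH^{n-1}(z).
\]
Here and below $N$ is the outer unit normal. Since $s_{(1-\lambda)A+\lambda B}\ge(1-\lambda)s_A+\lambda s_B$, the triangle inequality in $L^b$ finishes the proof.
\end{proof}

For $x,z\in\Omega$ and $0\le s<1$, define
\[
R_z(x,s)=\frac{\hat\rho\bigl((x,1)-s(z,1)\bigr)}{\rho(x)}.
\]
Since $\pi_z\ge0$, we have $0\le R_z\le1$.

\begin{lemma}[Joint concavity]\label{joint}
Let $\mathcal E\subset\Omega\times\R\times[0,1)$ be convex, and suppose that $(x,t,s)\in\mathcal E$ implies $(x,t,0)\in\mathcal E$. Then
\[
(x,t)\longmapsto\int_0^1R_z(x,s)\,\mathbf 1_{\mathcal E}(x,t,s)\dd s
\]
is concave on $\{(x,t):(x,t,0)\in\mathcal E\}$.
\end{lemma}

\begin{proof}
Write $\hat x=(x,1)$ and $\hat z=(z,1)$. If $s>0$ and $\hat x-s\hat z\in\hat\Omega$, homogeneity gives
\[
-\log R_z(x,s)=\int_0^s\pi_z(\hat x-u\hat z)\dd u=\int_0^1\pi_z(\hat x/s-u\hat z)\dd u.
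\]
This is a convex function of $\hat x/s$ on $\hat z+\hat\Omega$. Fix $0<v<1$. For $s>0$, the condition $R_z(x,s)\ge v$ therefore says that $\hat x/s$ belongs to a fixed convex set, which is a convex condition on $(x,s)$. Since $R_z$ is continuous and $R_z(x,0)=1$, the whole set $\{R_z\ge v\}$ is convex and contains $\Omega\times\{0\}$.

Thus $\mathcal E\cap\{R_z\ge v\}$ is convex and has the same projection to the $(x,t)$ variables as $\mathcal E$. The length of its $s$-fiber is concave on this projection. Integrate over $v\in(0,1)$.
\end{proof}

\section{A variational proof of Theorem~\ref{general}}\label{sec:var}

We use two standard facts of convex geometry; see \cite[Chapter 4]{Schneider}. First, for continuous $\psi$, the integral $\int_{\partial K}\psi(x,N)\dd\cH^{n-1}$ is continuous in the convex body $K$. Second, let $h_K$ be the support function, and let $S^\rho_K$ be the image of $\rho\,\cH^{n-1}|_{\partial K}$ under $N$. Since $\rho$ is continuous,
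\begin{equation}\label{firstvar}
\frac{\mathrm d}{\mathrm ds}\Big|_{0+}\mu(K+sL)=\int h_L\dd S_K^\rho,\qquad
\frac{\mathrm d}{\mathrm ds}\Big|_{0+}\mu((1-s)K+sL)=\int(h_L-h_K)\dd S_K^\rho .
\end{equation}
We put $\Gamma(K)=\int(h_\Omega-h_K)\dd S^\rho_K$.

A \emph{family} is a compact convex set $\cK\subset\overline\Omega\times\R$. Its slices are $K_t=\{x:(x,t)\in\cK\}$, and its mass function is $m(t)=\mu(K_t)$. The function $m$ is log-concave and upper semicontinuous.

Let $0\le p_1<1$, and let $F:[0,1]\to[p_1,1]$ be an increasing homeomorphism, smooth with $F'>0$ on $(0,1)$. Define $c$ and $J$ by
\[
c(r)=\frac{F''(r)}{F'(r)},\qquad J(F(r))=\frac{F''(r)}{F'(r)^2}.
\]
Call $F$ \emph{admissible} if $F^{-1}\circ m$ is concave on the interval $\{m>p_1\}$ for every family. This is equivalent to requiring
\begin{equation}\label{local}
m''\le J(m)\,(m')^2
\end{equation}
at every point where $p_1<m<1$ and $m$ has a second-order Taylor expansion. Indeed, on an open interval where $p_1<m<1$, the function $F^{-1}\circ m$ is a smooth increasing function of the concave function $\log m$. It is therefore locally semiconcave, and it is concave exactly when its second derivative is nonpositive almost everywhere. Concavity extends across the interval of maxima $\{m=1\}$, and to the endpoints by continuity.

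Let $K\subset\overline\Omega$ be a convex body with $\mu(K)=p_0=F(r_0)$, where $0<r_0<1$. Call $K$ \emph{critical} if there are families $\cK^i$ such that
\begin{equation}\label{critical}
K^i_0\to K,\qquad m_i(t)=m_i(0)+t+\tfrac12q_it^2+o(t^2)\ \text{ as }t\to0,\qquad\liminf_iq_i\ge J(p_0).
\end{equation}
No uniformity in $i$ is required of the remainder.

\begin{proposition}[Differential inequality at a critical body]\label{key}
Let $F$ be admissible and $K$ critical. Put $\gamma=r_0+\Gamma(K)/F'(r_0)$. Then $\gamma\ge1$ and
\begin{equation}\label{keyineq}
\frac{\mathrm d^2}{\mathrm dr^2}\Big|_{r=r_0}\Bigl(r^2\bigl[n+k-1+c(r)(\gamma-r)\bigr]\Bigr)\ge0 .
\end{equation}
\end{proposition}

The concave function $s\mapsto F^{-1}\bigl(\mu((1-s)K+s\overline\Omega)\bigr)$ goes from $r_0$ to $1$ on $[0,1]$, and its initial slope is $\gamma-r_0$. This proves $\gamma\ge1$, and in particular $\Gamma:=\Gamma(K)>0$. The next three subsections prove \eqref{keyineq}. We place the origin in the interior of $K$.

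\subsection{Existence of a maximizer}

Fix a compact interval $P\subset(p_1,1)$ with $p_0$ in its interior, and put $\alpha_0=1/(r_0F'(r_0))$. Let $T>0$ be small, with $\alpha_0T<1$ and $|J(p_0)|T<1$. One more smallness condition is imposed below. Let $\zeta$ be a smooth even cutoff with values in $[0,1]$, supported in $(-T,T)$ and equal to $1$ near $0$. For small $\delta>0$, define
\[
\omega(t)=c_\delta\,\frac{\delta^3\zeta(t)}{(\delta^2+t^2)^3},\qquad\text{normalized by }\int t^2\omega\dd t=1.
\]
The constant $c_\delta$ has a positive limit as $\delta\to0$. With the notation $\cD W=(tW)'$, we have
\begin{equation}\label{kernel}
\int|t|^3\omega=O(\delta),\qquad\int_{|t|>\sqrt\delta}\omega=O(\sqrt\delta),\qquad
|\cD^j\omega|+|\cD^j(t\omega)|\le C(\omega+\delta^3)\quad(j=1,2).
\end{equation}
To a family we associate its mass at $0$ and two smoothed derivatives:
\[
p=m(0),\qquad L=\int t\,\omega\,m\dd t,\qquad Q=2\int\omega\,(m-p)\dd t.
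\]
Let $\mathfrak A_\delta$ be the class of families in $\overline\Omega\times[-T,T]$ satisfying
\begin{equation}\label{constraints}
p\in P,\qquad|L-1|\le1,\qquad m(\pm\delta)\ge p-2\delta .
\end{equation}
Let $d_K$ be the signed distance to $\partial K$, negative inside $K$. For $\eta>0$, consider
\[
\mathcal J=Q-J(p)L^2-\eta\Pi,\qquad
\Pi=(L-1)^2+\int_{K_0}d_K\dd\mu-\int_Kd_K\dd\mu .
\]
The last two terms add up to $\int_{K_0\triangle K}|d_K|\dd\mu$, so $\Pi\ge0$.

Under Hausdorff convergence of families, $m(t)$ is upper semicontinuous. Moreover, the slices converge at every interior point of the projection of the limit to the $t$-axis. For a limit of members of $\mathfrak A_\delta$, the last constraint makes $0$ such a point. By Blaschke's selection theorem, $\mathfrak A_\delta$ is compact, and $\mathcal J$ is continuous on it.

Take a family in $\mathfrak A_\delta$, and let $\ell$ be a tangent line at $0$ of the concave function $F^{-1}\circ m$. By \eqref{constraints}, the slope of $\ell$ is bounded independently of $\delta$ and $T$. We take $T$ so small that $\ell([-T,T])$ always lies in a fixed compact subset of $(0,1)$. Then $\chi=F\circ\ell-m$ satisfies $0\le\chi\le1$ on $[-T,T]$. Uniformly on $\mathfrak A_\delta$,
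\begin{equation}\label{expand}
m(t)=p+vt+\tfrac12J(p)v^2t^2+O(|t|^3)-\chi(t),\qquad v=(F\circ\ell)'(0)=O(1).
\end{equation}
Put $E=\int\omega\chi$. By \eqref{kernel},
\[
Q=J(p)v^2-2E+O(\delta),\qquad L=v+O(\sqrt\delta)(1+E).
\]
Since $L$ and $v$ are bounded, for small $\delta$ we get
\begin{equation}\label{upper}
\mathcal J\le-E-\eta\Pi+C\sqrt\delta\qquad\text{on }\mathfrak A_\delta .
\end{equation}

Now truncate the families of \eqref{critical} to $|t|\le T$. For each fixed large $i$, the family $\cK^i$ belongs to $\mathfrak A_\delta$ for small $\delta$, and its values satisfy $L\to1$ and $Q\to q_i$ as $\delta\to0$. So there are positive numbers $\delta_i,\eps_i\to0$ for which $\cK^i\in\mathfrak A_{\delta_i}$ has $Q-J(p)L^2\ge-\eps_i$ and $\Pi\le\eps_i$. Take $\delta=\delta_i$ and $\eta=(\eps_i+\sqrt{\delta_i})^{1/2}$.

From now on, $\cK$ is a maximizer of $\mathcal J$ on $\mathfrak A_\delta$, and we suppress the index $i$. By \eqref{upper}, $E+\eta\Pi\le C\eta^2$. Hence, as $i\to\infty$,
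\begin{equation}\label{limits}
\delta,\ \eta,\ E\to0,\qquad L,\ v\to1,\qquad K_0\to K,\qquad p\to p_0.
\end{equation}

We check that the constraints are inactive. Where $m>p_1$, the function $\chi$ is comparable to $\ell-F^{-1}\circ m$, which is convex, nonnegative and zero at $0$. Where $m\le p_1$, it is bounded below by a positive constant. So $\chi(\pm t)\le C\chi(\pm t')$ for $0\le t\le t'\le T$. Integrating against $\omega$ over $R\delta\le t'\le2R\delta$ gives $\chi(\pm R\delta)\le C_R\delta^2E$. Thus, for each fixed $R>0$,
\begin{equation}\label{wide}
m(\pm R\delta)=p\pm vR\delta+O(\delta^2).
\end{equation}
For large $i$, therefore, \eqref{constraints} holds for every convex body $\cK'\subset\R^{n+1}$ close enough to $\cK$. Intersecting $\cK'$ with $\overline\Omega\times[-T,T]$ changes none of our quantities, so $\mathcal J(\cK')\le\mathcal J(\cK)$.

To separate the linear part of this inequality, let $G(p,L)=J(p)L^2+\eta(L-1)^2$. Evaluate its derivatives at the maximizer, and put
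\[
w(t)=\omega(t)(2-G_Lt),\qquad w_0(x)=2\int\omega+G_p+\eta\,d_K(x),
\]
\[
\Lambda(\cK')=\int_{\cK'}w\dd\mu\dd t-\int_{K'_0}w_0\dd\mu .
\]
Since $G_L\to2J(p_0)$ and $\int\omega\to\infty$, we have $w\ge0$ and $w_0>0$ on $\overline\Omega$ for large $i$. Write $\Delta=(p'-p,L'-L)$, where $p',L'$ belong to $\cK'$. Taylor's formula gives
\begin{equation}\label{maximal}
\Lambda(\cK')-\Lambda(\cK)\le\tfrac12\nabla^2G[\Delta]+o(|\Delta|^2)\qquad\text{as }\cK'\to\cK,
\end{equation}
where $\nabla^2G[\cdot]$ is the Hessian quadratic form.

\subsection{The first variation}

Fix a large $i$. The origin is interior to $\cK$. On $\partial\cK$ and on $\partial K_0\times\{0\}\subset\partial\cK$, respectively, consider the weighted cone measures
\[
\dd\sigma=\rho(x)\ip yN\dd\cH^n(y),\qquad\dd\sigma_0=\rho(x)\ip xN\dd\cH^{n-1}(x),\qquad y=(x,t).
\]
In the second formula $N$ is the normal of $K_0$ in $\R^n$. Write a supporting half-space of $\cK$ at $y$ as $\{(x',t'):\ip\xi{x'}+\xi_0t'\le1\}$. The vector $\xi=\xi(y)$ is unique at smooth points of $\partial\cK$ and at smooth points of $\partial K_0$, hence almost everywhere for both measures. It belongs to the polar body of $K_0$, so it is bounded uniformly in $i$. Set
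\[
[\psi]=\int\psi(y,\xi(y))\,w\dd\sigma-\int\psi(y,\xi(y))\,w_0\dd\sigma_0 .
\]

\begin{lemma}[Convexity along faces]\label{sweep}
Let $\psi(y,\xi)$ be bounded and Borel, and convex in $y\in\cK\cap(\Omega\times\R)$ for each $\xi$. Then $[\psi]\ge0$.
\end{lemma}

\begin{proof}
First let $\psi$ be a finite convex function of $y\in\R^{n+1}$ alone. Let $\|\cdot\|_\cK$ be the gauge of $\cK$, and take $\cK'=\{y\in2\cK:\|y\|_\cK+\eps\psi(y)\le1\}$ with $\eps\downarrow0$. A boundary point $y$ moves to $(1-\eps\psi(y)+o(\eps))y$, uniformly in $y$. In polar coordinates, $\Lambda(\cK')-\Lambda(\cK)=-\eps[\psi]+o(\eps)$ and $\Delta=O(\eps)$. So $[\psi]\ge0$ by \eqref{maximal}.

The measures $w_0\sigma_0$ and $w\sigma$ thus have equal mass and are in convex order. After normalizing them, Strassen's theorem \cite{Strassen} gives random points $Y_0\sim w_0\sigma_0$ and $Y_1\sim w\sigma$ with $\E(Y_1\mid Y_0)=Y_0$. A hyperplane supporting $\cK$ at $Y_0$ must carry the conditional law of $Y_1$. Hence $\xi(Y_1)=\xi(Y_0)$ almost surely. The general case now follows from the conditional Jensen inequality.
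\end{proof}

\subsection{The second variation}

\medskip\noindent\textbf{Step 1. The erosion.}
Choose a finite set $\cZ\subset\Omega$ whose convex hull is within distance $\delta$ of $\overline\Omega$. We require that the numbers $\ip{\xi(y)}z$, $z\in\cZ$, be distinct at almost every point of $\partial\cK$, and of $\partial K_0$, where $\xi(y)\ne0$. By Fubini's theorem, almost every choice has this property. Identify $z$ with $(z,0)\in\R^{n+1}$. Put
\[
g(\xi)=\max_{z\in\cZ}\bigl(\ip\xi z-1\bigr)_+,
\]
and let $z(\xi)$ be the first point of $\cZ$, in a fixed order, that maximizes $\ip\xi z$.

Let $\alpha\in\{0,\alpha_0\}$ and $\kappa(t)=1+\alpha t$, which is positive on $[-T,T]$. Write $y^{z,s}=(y-sz)/(1-s)$. For small $\eps>0$, the map $y\mapsto y^{z,\eps\kappa(t)}$ is projective, with positive denominator on $\cK$. Therefore
\[
\cK_\eps=\cK\cap\bigcap_{z\in\cZ}\{y^{z,\eps\kappa(t)}:y=(x,t)\in\cK\}
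\]
is convex, and it tends to $\cK$ as $\eps\to0$. With $z=z(\xi)$, define
\[
j(y,\xi,s)=R_z(x,s)\,\mathbf 1\{y\in(1-s)\cK+sz,\ \ y+s(\cZ-z)\subset\cK\}.
\]
Put $d=n+k$. We claim that, for continuous $W$ and $W_0$,
\begin{equation}\label{erosion}
\begin{aligned}
\int_{\cK\setminus\cK_\eps}W(t)\dd\mu\dd t&=\int g\int_0^{\eps\kappa(t)}\frac{j}{(1-s)^{d+2}}\,W\Bigl(\frac t{1-s}\Bigr)\dd s\dd\sigma,\\
\int_{K_0\setminus(\cK_\eps)_0}W_0\dd\mu&=\int g\int_0^{\eps}\frac{j}{(1-s)^{d+1}}\,W_0(x^{z,s})\dd s\dd\sigma_0 .
\end{aligned}
\end{equation}

For $y'=(x',t')$ interior to $\cK$, let $s_z(y')$ be the largest $s\in[0,1]$ with $(1-s)y'+sz\in\cK$. Put $s=\min_zs_z(y')$. Since $u\mapsto u-\eps\kappa((1-u)t')$ is increasing, $y'\notin\cK_\eps$ holds exactly when $s<\eps\kappa((1-s)t')$. In that case, take a minimizing $z$ and put $y=(1-s)y'+sz$. Then
\[
y\in\partial\cK,\qquad y'=y^{z,s},\qquad0<s<\eps\kappa(t),\qquad y+s(\cZ-z)\subset\cK .
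\]
For any supporting half-space at $y$, the last inclusion shows that $z$ maximizes $\ip\xi\cdot$ on $\cZ$. Also $\ip\xi z>1$, because $y'$ is interior. Conversely, if $y\in\partial\cK$, $g>0$, $0<s<\eps\kappa(t)$ and the indicator in $j$ equals $1$, then $y^{z,s}\in\cK\setminus\cK_\eps$.

The minimizing $z$ is unique for almost every such $y'$. Indeed, $s_z/(1-s_z)=\sup\{a:\|y'+az\|_\cK\le1+a\}$ is concave in $y'$. It is bounded above by the affine function
\[
(x'',t'')\longmapsto\frac{1-\ip\xi{x''}-\xi_0t''}{\ip\xi z-1},
\]
with equality at $y'$. Two finite concave functions have the same gradient almost everywhere on the set where they agree. So at almost every $y'$ with two minimizers $z,z'$, the two affine majorants coincide. This forces $\ip\xi z=\ip\xi{z'}$. By the choice of $\cZ$, such $y'$ lie in cones over null subsets of $\partial\cK$.

For fixed $z$, the map $(y,s)\mapsto y^{z,s}$ is injective where $\ip\xi z>1$. Its Jacobian is $(1-s)^{-n-2}(\ip\xi z-1)\ip yN$. Moreover, $\rho(x^{z,s})=(1-s)^{-k}R_z(x,s)\rho(x)$. The area formula gives the first line of \eqref{erosion}. The same argument within the hyperplane $t=0$ gives the second.

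We need two properties of $j$. First, at almost every boundary point with $g>0$, the vectors $y-z$ and $z'-z$, for $z'\in\cZ\setminus\{z\}$, point strictly inward. Hence $j\to1$ there as $s\downarrow0$, while $0\le j\le1$ always. Second, for fixed $\xi$, the conditions in the indicator and the condition $0\le s\le\eps\kappa(t)$ are jointly convex in $(y,s)$. By Lemma~\ref{joint}, $V_\eps=\int_0^{\eps\kappa(t)}j\dd s$ is concave in $y$. Lemma~\ref{sweep} now gives
\begin{equation}\label{signs}
[gV_\eps]\le0,\qquad[g]=[gt]=0 .
\end{equation}

\medskip\noindent\textbf{Step 2. Expansion in $\eps$.}
Fix $\vartheta\in\R$ and take
\[
\cK'=\{(x,e^{-\vartheta\eps}t):(x,t)\in\cK_\eps\}.
\]
Integrating $w$ over $\cK'$ is the same as integrating over $\cK_\eps$ the function
\[
w^\eps(t)=e^{-\vartheta\eps}w(e^{-\vartheta\eps}t)=w-\vartheta\eps\,\cD w+\tfrac12\vartheta^2\eps^2\,\cD^2w+O(\eps^3).
\]
Applying \eqref{maximal} to the dilation alone, with both signs of $\vartheta$, shows that $\int m\,\cD w=0$. For $s=O(\eps)$,
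\begin{align*}
(1-s)^{-d-2}w^\eps\bigl(t/(1-s)\bigr)&=w+(d+1)s\,w+(s-\vartheta\eps)\cD w+O(\eps^2),\\
(1-s)^{-d-1}w_0(x^{z,s})&=w_0+(d+1)s\,w_0+O(\eta s)+O(\eps^2).
\end{align*}
The constant in $O(\eta s)$ does not depend on $i$. For a polynomial $\phi(t)$, put $M(\phi)=\int g\,\phi\,\cD w\dd\sigma$. By \eqref{erosion} and dominated convergence,
\[
\Lambda(\cK')-\Lambda(\cK)=-[gV_\eps]+\frac{\eps^2}2\Bigl(\vartheta^2\!\int m\,\cD^2w-(d+1)[g\kappa^2]-M(\kappa^2)+2\vartheta M(\kappa)+O(\eta)\Bigr)+o(\eps^2).
\]
In the same way, $\Delta=-\eps(\Delta_1,\Delta_2)+o(\eps)$, where
\[
\Delta_1=\int g\dd\sigma_0,\qquad\Delta_2=\vartheta\int m\,\cD(t\omega)\dd t+\int g\,\kappa\,t\,\omega\dd\sigma .
\]
We insert this in \eqref{maximal}, use \eqref{signs}, and let $\eps\downarrow0$. The result is
\begin{equation}\label{second}
\vartheta^2\!\int m\,\cD^2w-(d+1)\alpha^2[gt^2]-M(\kappa^2)+2\vartheta M(\kappa)\le\nabla^2G[(\Delta_1,\Delta_2)]+O(\eta).
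\end{equation}

\medskip\noindent\textbf{Step 3. The limit $i\to\infty$.}
Write $J,J',J''$ for the values at $p_0$. Integration by parts gives $\int t^l\cD W=-l\int t^lW$. Combining this with \eqref{kernel}, \eqref{expand} and \eqref{limits}, we obtain
\[
\int m\,\cD(t\omega)\to-1,\qquad\int m\,\cD^2w=-G_Lv+4J(p)v^2+o(1)\to2J .
\]

Next rescale $\cK$ by $u=t/\delta$. By \eqref{wide}, for every fixed $R$ the slices at $u=\pm R$ are eventually nonempty. By convexity, the slice at $|u|\le R$ is then within distance $|u|\operatorname{diam}(\Omega)/R$ of $K_0$. So the rescaled bodies converge locally to $K\times\R$. Note that
\[
g\dd\sigma=\bigl(h_\cZ(N)-\ip yN\bigr)_+\,\rho\dd\cH^n,
\]
and similarly for $\sigma_0$. The rescaling leaves $\xi$ unchanged and divides $\sigma$ by $\delta$. By the continuity of boundary integrals, $\Delta_1\to\Gamma$, and the image of $\delta^{-1}g\sigma$ under $y\mapsto t/\delta$ converges vaguely to $\Gamma\dd u$.

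This image gives mass at most $CR$ to $[-R,R]$, because $g$ and $\rho$ are bounded and $\sigma$ is a weighted cone measure. We may therefore pass to the limit against functions that are $O(u^{-2})$ at infinity. This gives
\[
\int g\,t^2\omega\dd\sigma\to\Gamma,\qquad[gt^2]\to2\Gamma,\qquad M(t^2)\to-4\Gamma .
\]
The identity $[gt]=0$ reads $2\int gt\omega\dd\sigma=G_L\int gt^2\omega\dd\sigma$. Hence $\Delta_2\to(J+\alpha)\Gamma-\vartheta$. Also,
\[
\nabla^2G[(x_1,x_2)]\to J''x_1^2+4J'x_1x_2+2Jx_2^2 .
\]
Put $c_0=J$, $c_1=J'+J^2$ and $c_2=J''+4JJ'+2J^3$. The terms in $\vartheta^2$ cancel in \eqref{second}, and we are left with
\begin{multline}\label{limitineq}
(2\vartheta-1)M(1)+2\alpha(\vartheta-1)M(t)+4\vartheta\Gamma(c_1+\alpha c_0)\\
\le\Gamma^2(c_2+4\alpha c_1+2\alpha^2c_0)+2(d-1)\alpha^2\Gamma+o(1).
\end{multline}

First take $\alpha=0$. Then $(2\vartheta-1)(M(1)+2c_1\Gamma)\le\Gamma^2c_2-2c_1\Gamma+o(1)$ for every fixed $\vartheta\in\R$. Since $M(1)$ does not depend on $\vartheta$ or $\alpha$, this forces $M(1)\to-2c_1\Gamma$. Now take $\alpha=\alpha_0$ and $\vartheta=1$ in \eqref{limitineq}, and divide by $\Gamma$:
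\begin{equation}\label{final}
2(d-1)\alpha_0^2+\Gamma(c_2+4\alpha_0c_1+2\alpha_0^2c_0)-2c_1-4\alpha_0c_0\ge0 .
\end{equation}
Finally, set $r=r_0+t/F'(r_0)=r_0(1+\alpha_0t)$ and $\tilde c(t)=c(r)/F'(r_0)$. Differentiating $c=J(F)F'$ shows that $\tilde c(0),\tilde c'(0),\tilde c''(0)$ equal $c_0,c_1,c_2$. The left side of \eqref{final} is thus the second derivative at $t=0$ of
\[
(1+\alpha_0t)^2\bigl[d-1+\tilde c(t)(\Gamma-t)\bigr]=r_0^{-2}\,r^2\bigl[d-1+c(r)(\gamma-r)\bigr].
\]
This proves Proposition~\ref{key}.\qed

\subsection{Proof of Theorem~\ref{general}}

Fix $a>1$ and $1<b<\beta+1$ with $a+b>n+k+1$. Write $I=I_{a,b}$ and
\[
F_\theta=1-\theta+\theta I,\qquad0<\theta\le1 .
\]
For every $\theta$ we have $c(r)=\frac{a-1}r-\frac{b-1}{1-r}$. Hence
\[
c(r)(\gamma-r)=\frac{(a-1)\gamma}r-(a+b-2)-\frac{(b-1)(\gamma-1)}{1-r},
\]
and the left side of \eqref{keyineq} equals
\begin{equation}\label{value}
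2(n+k+1-a-b)-\frac{2(b-1)(\gamma-1)}{(1-r_0)^3}.
\end{equation}
This is negative when $\gamma\ge1$. So an admissible $F_\theta$ has no critical body.

The function $J_\theta$ associated with $F_\theta$ is given by
\[
(1-p)J_\theta(p)=\iota(r):=\frac{c(r)(1-I(r))}{I'(r)},\qquad p=F_\theta(r).
\]
We have $\iota(r)\to\infty$ as $r\to0$. Also $\iota\ge-(1-1/b)$. To see this, note that $(I')^\sharp=-(1-r)c(r)$ is increasing and less than $b-1$. If its value $M$ at $r$ is nonpositive, then $\iota(r)\ge0$. Otherwise the reversed form of \eqref{tail} gives $\iota(r)\ge-M/(M+1)$.

By Lemma~\ref{large}, $(1-m)m''\le-(1-1/b)(m')^2$ wherever $1-\theta_0<m<1$. So \eqref{local} for $F_\theta$ can fail only where $m\le1-\theta_0$. In particular, $F_{\theta_0}$ is admissible. Let $\theta_*$ be the supremum of the admissible $\theta\in(0,1]$. Passing to the limit in \eqref{local} shows that $F_{\theta_*}$ is admissible.

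Suppose that $\theta_*<1$, and take $\theta_i\in(\theta_*,1)$ decreasing to $\theta_*$. For each $i$ there is a family, and a point at which its mass $p_i=F_{\theta_i}(r_i)$ lies in $(1-\theta_i,1-\theta_0]$ and
\[
J_{\theta_i}(p_i)(m')^2<m''\le(m')^2/p_i .
\]
The second inequality is log-concavity. Thus $m'\ne0$. After an affine change of $t$, the point is $t=0$ and $m'(0)=1$. Since $\iota(r_i)<1/(1-\theta_i)$ and $1-I(r_i)\ge\theta_0$, the $r_i$ stay in a compact subset of $(0,1)$. Along a subsequence, $r_i\to r_0$ and the slices at $0$ converge to a convex body of measure $F_{\theta_*}(r_0)$. This body is critical for $F_{\theta_*}$, a contradiction.

Hence $I_{a,b}$ is admissible. Take $(a,b)=(n+k-\beta+2\eps,\ \beta+1-\eps)$ and let $\eps\downarrow0$. It follows that $F=I_{n+k-\beta,\beta+1}$ is admissible. Given $A$ and $B$, replace them by the closures of $A\cap\Omega$ and $B\cap\Omega$. This preserves their measures and does not increase the measure of their combination. The family with slices $(1-t)A+tB$, $0\le t\le1$, gives the theorem.\qed

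\subsection{Proof of parts (1) and (3) of Theorem~\ref{main}}

Let $\nu<0$. Rescale the support to the closed unit ball $\BB$, so that $\rho=C(1-|x|^2)^\beta$. For unit vectors $e,v$, write $x=(1-r)e+rv$. Then
\[
\dd x=r^{n-1}(1-\ip ev)\dd r\dd v,\qquad1-|x|^2=2r(1-r)(1-\ip ev).
\]
So $(1-r)e+r\BB$ has measure $I_{n+\beta,\beta+1}(r)$, which is \eqref{Fbeta}.

Let $\nu<-n$, that is, $\beta>0$. Take $k=2\beta$, so that $\hat\rho=C(\tau^2-|x|^2)^\beta$. Condition (H2) is clear. For $|z|=1$, write $x=x_1z+x'$ with $x'\perp z$. Then
\[
\frac{2\beta}{\pi_z(x,\tau)}=\frac{\tau^2-|x|^2}{\tau-x_1}=\tau+x_1-\frac{|x'|^2}{\tau-x_1}
\]
is positive and concave. So $\pi_z$ is convex. Since $\pi_z$ is affine in $z$, (H1) follows, and Theorem~\ref{general} gives \eqref{ehrhard}.

The values of $\nu$ in part (3) are those with $-1<\beta<0$. The density is then strictly increasing in $|x|$. Let $A$ be a small ball centered at $x\ne0$ inside the support, and let $B=-A$. Then $\frac12(A+B)$ is the centered ball of the same radius, and its measure is strictly less than $\mu(A)=\mu(B)$. This proves (3).\qed

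\section{Equality characterization}\label{sec:eq}

Here $\mu$ has density $C(1-|x|^2)^\beta$ on $\BB$ with $\beta>0$, and $F=I_{n+\beta,\beta+1}$. We first treat the case in which one of the two sets is the whole support.

\begin{lemma}[Rigidity]\label{rigid}
Let $K\subset\BB$ be a convex body with $\mu(K)=F(r_0)$, $0<r_0<1$. Put $K^s=(1-s)K+s\BB$ and $r_s=(1-s)r_0+s$. If $\mu(K^s)=F(r_s)$ for all $s\in[0,1]$, then $K=(1-r_0)e+r_0\BB$ for a unit vector $e$.
\end{lemma}

\begin{proof}
For $0<s<1$, let $\Sigma_s=S^\rho_{K^s}/F'(r_s)$. Differentiate the Ehrhard inequality at $\lambda=0$, using \eqref{firstvar}. For every convex body $L\subset\R^n$ of positive measure, we get
\[
F^{-1}(\mu(L))\le r_s+\int(h_L-h_{K^s})\dd\Sigma_s .
\]
By hypothesis, equality holds for $L=K^{s'}$. Taking $L=K^{s'}+\eps M$ and letting $\eps\downarrow0$ gives $\int h_M\dd\Sigma_{s'}\le\int h_M\dd\Sigma_s$ for every convex body $M$. We may exchange $s$ and $s'$. Differences of support functions are dense in $C(S^{n-1})$, so $\Sigma_s$ does not depend on $s$.

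Put $u=s/(1-s)$ and $\phi=1-h_K$. Then $K^s=(K+u\BB)/(1+u)$. A boundary point of $K+u\BB$ with normal $v$ has the form $x+uv$, where $x\in\partial K$ and $\ip xv=h_K(v)$. At such a point,
\[
(1+u)^2-|x+uv|^2=1-|x|^2+2u\phi(v).
\]
So, up to a constant independent of $u$, the measure $\Sigma_s$ is the image under the Gauss map of
\begin{equation}\label{const}
\frac{(1-|x|^2+2u\phi(v))^\beta}{(r_0+u)^{n-1+\beta}}\;\cH^{n-1}|_{\partial(K+u\BB)} .
\end{equation}
Letting $u\to\infty$ identifies this common image as $(2\phi)^\beta\dd v$.

The open set $U=\{\phi>0\}\subset S^{n-1}$ is nonempty. Suppose $n\ge2$. We use standard properties of the area measures $S_j(K,\cdot)$; see \cite{Schneider}. The weight in \eqref{const} is positive for $v\in U$, so the surface area measure of $K+u\BB$ is absolutely continuous on $U$. By the Steiner formula, so is $S_1(K,\cdot)$. The distribution $\mathsf R=\nabla^2_{S^{n-1}}h_K+h_K\mathrm{Id}$ is a positive semidefinite matrix measure with trace $(n-1)S_1(K,\cdot)$. It too is therefore absolutely continuous on $U$. The surface area measure of $K+u\BB$ has density $\det(\mathsf R+u\,\mathrm{Id})$ there.

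For almost every $v$, the support point $x=x(v)$ is unique. Comparing densities, first for rational $u$ and then by continuity, gives
\begin{equation}\label{roots}
\Bigl(u+\frac{1-|x|^2}{2\phi(v)}\Bigr)^\beta\det(\mathsf R(v)+u\,\mathrm{Id})=(u+r_0)^{n-1+\beta}\qquad(u>0)
\end{equation}
for almost every $v\in U$. The logarithmic derivatives of the two sides are rational in $u$. Comparing their poles yields
\[
\mathsf R=r_0\,\mathrm{Id},\qquad1-|x|^2=2r_0\phi(v).
\]

By the first identity, on a component $U'$ of $U$ we have $h_K(v)=r_0+\ip av$ for some $a\in\R^n$. Thus $x=a+r_0v$, and the second identity becomes $|a|=1-r_0$. Write $a=(1-r_0)e$. Then $\phi=(1-r_0)(1-\ip ev)$ on $U'$. Since $\phi$ vanishes on $\partial U'$, this boundary is contained in $\{e\}$. Hence $U'=S^{n-1}\setminus\{e\}$ and $K=a+r_0\BB$.

If $n=1$, then \eqref{roots} holds without the determinant, and it gives $h_K(v)=2r_0-1$ for $v\in U$. So $K\subset-(1-r_0)v+r_0\BB$. The two intervals have the same measure, hence coincide.
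\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{main}]
Sufficiency follows from \eqref{linear}. Suppose that equality holds, and let $K_t=(1-t)A+tB$. The concave function $r(t)=F^{-1}(\mu(K_t))$ is then affine on $[0,1]$.

If $r$ is constant, then $\rho\mathbf 1_A$ and $\rho\mathbf 1_B$ give equality in the Pr\'ekopa--Leindler inequality. By Dubuc's theorem \cite{Dubuc}, one is almost everywhere a multiple of a translate of the other. So $B=A+a$, and $\nabla\log\rho(x+a)=\nabla\log\rho(x)$ in the interior of $A$. Strict concavity of $\log\rho$ gives $a=0$.

Suppose that $r$ is not constant, and let $0<t<1$. After an affine change of the parameter, this single family shows that $K_t$ is critical for $F$. For the Beta parameters $(n+\beta,\beta+1)$ and $k=2\beta$, the first term of \eqref{value} vanishes. Proposition~\ref{key} therefore forces $\gamma=1$. So the concave function $s\mapsto F^{-1}(\mu((1-s)K_t+s\BB))$ has initial slope equal to its total increment on $[0,1]$, and it is affine.

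By Lemma~\ref{rigid}, $K_t=a_t+r(t)\BB$ with $|a_t|=1-r(t)$. This extends to $t=0,1$ by continuity. Both $a_t$ and $|a_t|$ are affine in $t$, so $a_0$ and $a_1$ are nonnegative multiples of one unit vector. Thus $A$ and $B$ are balls touching the unit sphere at a common point.
\end{proof}

\section{Lower deviations of convex observables}\label{sec:prob}

We return to the normalization \eqref{family}, with $\nu\le-n$ and $F=F_{n,\nu}$. The passage from the geometric inequality to deviation bounds follows the scheme of \cite[Section 5]{HTW}.

\begin{theorem}[Laws of convex observables]\label{laws}
The laws of $f(X)$, with $f$ finite and convex on $\{|x|<\varrho\}$, are exactly the laws of $g(Z)$, with $g$ finite, nondecreasing and convex on $(-\varrho,\varrho)$.
\end{theorem}

\begin{proof}
For $Y=f(X)$, let $g(t)=\inf\{y:\PP(Y\le y)\ge F(t)\}$. Then $g$ is nondecreasing, $g(Z)$ has the law of $Y$, and
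\begin{equation}\label{galois}
\PP(Y\le y)\ge F(t)\iff g(t)\le y .
\end{equation}
Apply \eqref{ehrhard} to $\{f\le g(s)\}$ and $\{f\le g(t)\}$. It shows that $\{f\le(1-\lambda)g(s)+\lambda g(t)\}$ has measure at least $F((1-\lambda)s+\lambda t)$. By \eqref{galois}, $g$ is convex.

Conversely, $\tau(x)=\min\{t:x\in H^e_t\}$ is convex on the open ball by \eqref{linear}, and $\tau(X)\sim F$. Take $f=g\circ\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prob}]
We may assume $Y=g(Z)$. For the laws $y+c(Z-s)_+$, both thresholds equal $y$, and the probability is $F(s)$. These laws occur by Theorem~\ref{laws}. It remains to show that a probability of at least $F(s)$ forces this form.

(1) Let $y$ be the threshold. By \eqref{galois}, $g(s)\le y$. Put $W=(Z-s)_+$ and $V=(Y-y)_+$. By convexity, $V=\psi(Z)W$ with $\psi$ nondecreasing. Chebyshev's association inequality, under the weight $W$, gives $\E(VW)\,\E W\ge\E V\,\E W^2$. Equivalently, $\E V\Var W\le\E W\operatorname{Cov}(V,W)$. By the Cauchy--Schwarz inequality,
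\[
\E Y-y\le\E V\le\frac{\E W}{\sqrt{\Var W}}\sqrt{\Var V}\le\frac{\E W}{\sqrt{\Var W}}\sqrt{\Var Y}=\E Y-y .
\]
Equality holds throughout. So $Y=y+V$ and $V=cW$ with $c>0$.

(2) Here $m=g(z_0)$. Put $c=\|Y-m\|_q/\|\max(Z,s)-z_0\|_q$. By \eqref{galois}, $g(s)\le m-c(z_0-s)$. Monotonicity and convexity give $|g(t)-m|\ge c\,|\max(t,s)-z_0|$ for all $t$. The two sides have the same $q$-th moment at $t=Z$, so they coincide. Hence $g(t)=m+c(\max(t,s)-z_0)$.
\end{proof}

\section{The Gaussian limit}\label{sec:gauss}

The only inequality of Brunn--Minkowski type used for $\nu<-n$ was log-concavity. The argument therefore also gives a proof of Ehrhard's theorem that involves no symmetrization.

\begin{corollary}
Inequality \eqref{ehrhard} for $\nu<-n$ implies Ehrhard's inequality for $\gamma_n$ and convex sets.
\end{corollary}

\begin{proof}
As $\nu\to-\infty$, the unnormalized densities in \eqref{family} tend to $e^{-|x|^2/2}$, and they are eventually bounded by $e^{-|x|^2/4}$. So $\mu_{n,\nu}\to\gamma_n$ in total variation. The balls $H^e_t$ increase to the half-space $\{\ip xe\le t\}$, up to a null set. Hence $F_{n,\nu}\to\Phi$, and the inverse functions converge locally uniformly on $(0,1)$. For sets of Gaussian measure in $(0,1)$ we can pass to the limit in \eqref{ehrhard}. The remaining cases are trivial.
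\end{proof}

\end{document}
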